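\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title[Eigenfunction expansions and rigidity]
{Eigenfunction expansions and the rigidity of ultradifferentiable classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46F05; Secondary 35B65, 58J50}
\keywords{Denjoy--Carleman classes; theorem of iterates; products of eigenfunctions.}

\begin{abstract}
We determine the differential operators on a compact manifold whose eigenfunction expansions characterise a class of ultradifferentiable functions. For an elliptic operator of order $\nu$ on a manifold that is only assumed to be smooth, the functions whose Fourier coefficients decay as in the theorems of Seeley and of Dasgupta and Ruzhansky form the Denjoy--Carleman class of some atlas if and only if they form a unital $*$-algebra. It suffices to test the $\nu$-th power of one generic function. In particular, a smooth Riemannian metric is analytic as soon as finitely many products of eigenfunctions have exponentially decaying coefficients. We also show that ellipticity is necessary, find the exact condition on the weight sequence, and prove that for elliptic pseudo-differential operators the characterisation imposes no restriction on the symbol.
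\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact manifold and let $E$ be a non-negative elliptic operator of order $\nu$ on $X$, with an orthonormal basis of eigenfunctions $e_j$, $Ee_j=\mu_j^\nu e_j$. For an analytic differential operator on an analytic manifold, Seeley \cite{See69} proved that $\phi$ is analytic exactly when $|(\phi,e_j)|\le Ce^{-L\mu_j}$ for some $C,L>0$. Dasgupta and Ruzhansky \cite{DR16} extended this to sequences $\{M_k\}$ satisfying conditions of stability and moderate growth. Their main theorem says that the estimates
\begin{equation}\label{EQ:intro1}
\|E^k\phi\|_{L^2(X)}\le Ch^{\nu k}M_{\nu k},\qquad k=0,1,2,\ldots,
\end{equation}
hold for some $C,h>0$ if and only if, for some $C,L>0$,
\begin{equation}\label{EQ:intro2}
|(\phi,e_j)|\le C\exp(-M(L\mu_j)),\qquad j=0,1,2,\ldots,
\end{equation}
where $M(r)$ is the associated function of the sequence. Both conditions make sense when $X$ and $E$ are merely smooth, and they proposed \eqref{EQ:intro1} as a definition of ultradifferentiable functions in that setting.

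Our aim is to decide when \eqref{EQ:intro2} describes ultradifferentiable functions in the usual sense, that is, by bounds for derivatives in the charts of some atlas. For differential operators we obtain a complete answer, which can be read off from the eigenfunction expansions themselves. Such an atlas exists if and only if the functions satisfying \eqref{EQ:intro2} form a unital $*$-algebra, and this can be tested on finitely many products. The atlas is then unique, and the coefficients of $E$ are ultradifferentiable in it. The result covers the analytic, quasi-analytic and non-quasi-analytic cases, of Roumieu and of Beurling type, and does not require moderate growth.

The sufficiency of regular coefficients rests on the theorem of iterates of Kotake and Narasimhan \cite{KN62}. The most general version of it known to us is due to F\"urd\"os \cite{Fur22}; see also \cite{FS22} for operators with analytic coefficients, and \cite{DR14,VV16} for expansions on compact groups and on $\R^n$. In these works the regularity of the coefficients is a hypothesis. Our main tool is a nonlinear theorem of iterates in which it is a conclusion: if the coefficients of an elliptic operator satisfy \eqref{EQ:intro1} with respect to that same operator, then they are ultradifferentiable.

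The closest earlier result concerns the Laplacian of a Riemannian metric and the numbers $c_{ijl}=(e_ie_j,e_l)$. For analytic metrics these decay exponentially in $\mu_l$; see Sarnak \cite{Sar94}, Zelditch \cite{Zel12}, and Charron and Pagano \cite{CP24}, who asked whether such decay holds for smooth metrics. Greilhuber and Speciel \cite[Theorem 1]{GS26} recently showed that a smooth metric is analytic if and only if for every $i$ there are $C_i,a_i>0$ with
\begin{equation}\label{EQ:GS}
|c_{ijl}|\le C_ie^{-a_i|\mu_j-\mu_l|}\qquad\text{for all } j,l.
\end{equation}
Their proof goes through Egorov's theorem and uses the uniformity of \eqref{EQ:GS} as $j\to\infty$. We show that exponential decay in $\mu_l$ for \emph{finitely many} pairs $(i,j)$ already forces analyticity. Our method also applies to operators of any order and to classes other than the analytic one.

Three further results show that the hypotheses are sharp. First, \eqref{EQ:intro1} and \eqref{EQ:intro2} are equivalent precisely when the sequence satisfies the stability condition. Second, ellipticity is necessary in the characterisation. For the local problem of iterates, the necessity of ellipticity was proved by M\'etivier \cite{Met78} in non-analytic Gevrey classes and by F\"urd\"os and Schindl \cite{FS23} in strongly non-quasi-analytic classes. Our statement is global and concerns symmetric operators, but it includes the analytic and quasi-analytic cases. Third, there is no rigidity for pseudo-differential operators. On an analytic manifold, any non-negative elliptic operator with a smooth symbol can be changed by a smoothing operator, keeping its spectrum, so that its eigenfunctions characterise all the classes at once.

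The results are stated in Section \ref{SEC:results}, the main one being Theorem \ref{THM:main}. Section \ref{SEC:iterates} contains the nonlinear theorem of iterates, and Section \ref{SEC:proofs} the proofs of the characterisations. Pseudo-differential operators are treated in Section \ref{SEC:pdo} and dual spaces in Section \ref{SEC:ultra}.

The value of a constant $C$ may change from one occurrence to the next. We write $t_+=\max(t,0)$, and $\|\cdot\|$ stands for the norm of $L^2(X)$ or the corresponding operator norm.

\section{Formulation of results on compact manifolds}\label{SEC:results}

Throughout, $X$ is a compact connected $C^\infty$ manifold of dimension $n\ge1$ without boundary, with a smooth positive density $dx$. The operator $E$ is a classical pseudo-differential operator of order $\nu\in\N$, symmetric and non-negative on $C^\infty(X)$. We assume that $L^2(X)$ has an orthonormal basis of smooth eigenfunctions of $E$, which is automatic when $E$ is elliptic.

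Let $\lambda_l$ be the distinct eigenvalues, let $H_l$ be the closed span of the basis elements with eigenvalue $\lambda_l$, and let $\widehat\phi(l)$ be the orthogonal projection of $\phi$ onto $H_l$. For elliptic $E$, H\"ormander's form of the Weyl law \cite{Hor68} says that the number of eigenvalues not exceeding $r^\nu$, counted with multiplicity, is
\begin{equation}\label{EQ:Weyl}
cr^n+O(r^{n-1}),\qquad c>0.
\end{equation}
In particular, $\sum_l(1+\lambda_l)^{-q}<\infty$ for $q>n/\nu$.

We consider sequences of positive numbers such that
\begin{itemize}
\item[(M.0)] $M_0=1$, $\;M_k^2\le M_{k-1}M_{k+1}$ for $k\ge1$, and $M_k^{1/k}\to\infty$.
\end{itemize}
The stability condition is
\begin{itemize}
\item[(M.1)] $M_{k+1}\le AH^kM_k$ for some $A,H>0$ and all $k\ge0$.
\end{itemize}
As in \cite{DR16}, the associated function is
$$
M(r)=\sup_{k\ge0}\log\frac{r^{\nu k}}{M_{\nu k}}\quad(r>0),\qquad M(0)=0.
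$$
The symbol $[M]$ stands for either $\{M\}$ (the Roumieu case) or $(M)$ (the Beurling case).

\begin{defi}
In the Roumieu case, $\Gamma_{[M]}(E)$ is the space of $\phi\in C^\infty(X)$ satisfying \eqref{EQ:intro1} for some $h,C>0$, and $\Lambda_{[M]}(E)$ is the space of $\phi\in L^2(X)$ such that
$$
\|\widehat\phi(l)\|\le C\exp\bigl(-M(L\lambda_l^{1/\nu})\bigr)\qquad\text{for all } l
$$
for some $L,C>0$. For open $\Omega\subset\R^n$, the space $\cE_{[M]}(\Omega)$ consists of the smooth $u$ such that on each compact subset $|\partial^\gamma u|\le Ch^{|\gamma|}M_{|\gamma|}$ for some $h,C>0$ and all $\gamma$. In the Beurling case the same estimates are required for every $h>0$ or $L>0$, with $C$ depending on it.
\end{defi}

Theorems 2.4 and 2.8 of \cite{DR16} give $\Gamma_{[M]}(E)=\Lambda_{[M]}(E)$ under (M.1) and the moderate growth condition $M_{2k}\le AH^{2k}M_k^2$. The exact condition is as follows.

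\begin{theorem}\label{THM:weights}
Let $E$ be elliptic and assume {\rm (M.0)}. Then $\Gamma_{[M]}(E)=\Lambda_{[M]}(E)$ if and only if {\rm (M.1)} holds.
\end{theorem}

The sufficiency is elementary and does not use logarithmic convexity.

To speak of manifolds of class $[M]$ we need invariance under changes of variables. We call $\{M_k\}$ \emph{regular} if it satisfies (M.0), (M.1) and
\begin{itemize}
\item[(R)] $(M_j/j!)^{1/j}\le C(M_k/k!)^{1/k}$ for $1\le j\le k$; in the Beurling case, also $(M_k/k!)^{1/k}\to\infty$.
\end{itemize}
For classes that contain the analytic functions and satisfy (M.0) and (M.1), condition (R) is equivalent to stability under composition \cite{RS16}. Examples are $(k!)^s$ with $s>1$, $k!(\log(k+e))^{\sigma k}$ with $\sigma>0$, $q^{k^2}$ with $q>1$, and, in the Roumieu case, $k!$.

An \emph{$[M]$-structure} on $X$ is a maximal atlas of smooth charts whose transition maps have components in $\cE_{[M]}$. It determines a space $\cE_{[M]}(X)$ and a notion of differential operator with coefficients of class $[M]$; see Corollary \ref{COR:stab}.

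\begin{defi}
A \emph{test space} is a finite-dimensional real subspace $V$ of $C^\infty(X;\R)$ which contains the constants and whose differentials span $T_x^*X$ at every $x\in X$.
\end{defi}

In our main result no structure on $X$ is given beyond the smooth one.

\begin{theorem}\label{THM:main}
Let $\{M_k\}$ be regular and let $E$ be an elliptic differential operator with smooth coefficients. The following are equivalent.
\begin{itemize}
\item[(i)] $X$ has an $[M]$-structure for which $\cE_{[M]}(X)=\Lambda_{[M]}(E)$.
\item[(ii)] $X$ has an $[M]$-structure in which the coefficients of $E$ are of class $[M]$.
\item[(iii)] $\Lambda_{[M]}(E)$ contains the constants and is closed under multiplication and complex conjugation.
\item[(iv)] There is a test space $V$ such that $f^\nu\in\Lambda_{[M]}(E)$ for all $f\in V$.
\end{itemize}
If these conditions hold, the structures in {\rm (i)} and {\rm (ii)} are unique and coincide. If they fail, then for every test space $V$ the set $\{f\in V: f^\nu\in\Lambda_{[M]}(E)\}$ lies in the zero set of a non-zero polynomial on $V$.
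\end{theorem}

The implication (ii)$\Rightarrow$(i) can be obtained from Theorem \ref{THM:weights} and the linear theorem of iterates \cite{KN62,Fur22}. The substance of the theorem is that (iv) implies the rest. For the Laplacian it reads as follows.

\begin{corollary}\label{COR:metric}
Let $g$ be a smooth Riemannian metric on $X$, and let $e_0,e_1,\ldots$ be a real orthonormal basis of eigenfunctions of its Laplacian, with eigenvalues $0=\mu_0^2<\mu_1^2\le\cdots$. Choose $J$ such that $(e_1,\ldots,e_J)\colon X\to\R^J$ is an immersion, and let $s\ge1$. Then $g$ is of Gevrey order $s$ in some atlas of Gevrey order $s$ (analytic, if $s=1$) if and only if there are $C,L>0$ such that
\begin{equation}\label{EQ:triple}
\Bigl|\int_X e_ie_je_l\,d\mathrm{vol}_g\Bigr|\le C\exp(-L\mu_l^{1/s})\qquad\text{for } 1\le i,j\le J \text{ and all } l.
\end{equation}
For almost every $f$ in the real span of $e_0,\ldots,e_J$, this is also equivalent to an estimate of the same form for the coefficients $\int_X f^2e_l\,d\mathrm{vol}_g$ of the single function $f^2$.
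\end{corollary}

Thus the question of \cite{CP24} has a negative answer for every non-analytic metric, even if the constants may depend on the pair $(i,j)$. By \cite{GS26}, the finitely many conditions \eqref{EQ:triple} with $s=1$ imply all the uniform bounds \eqref{EQ:GS}. Also, if the finite linear combinations of eigenfunctions form an algebra, a property discussed in \cite{GS26}, then the metric is analytic.

When the structure is given in advance, ellipticity need not be assumed.

\begin{theorem}\label{THM:elliptic}
Let $\{M_k\}$ be regular, let $X$ carry an $[M]$-structure, and let $E$ be a differential operator with smooth coefficients. The following are equivalent:
\begin{itemize}
\item[(i)] $\Lambda_{[M]}(E)=\cE_{[M]}(X)$;
\item[(ii)] $\Lambda_{[M]}(E)\subset\cE_{[M]}(X)$;
\item[(iii)] $E$ is elliptic and its coefficients are of class $[M]$.
\end{itemize}
\end{theorem}

For example, on the circle the operators $-d^2/dx^2$ and $-d^2/dx^2+v$ define different spaces whenever $v\ge0$ is smooth but not of class $[M]$. So the independence of $E$ stated in \cite[Theorem 2.3 (i)]{DR16} cannot hold for arbitrary smooth operators, and we make no use of it. It does hold after a smoothing correction.

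\begin{theorem}\label{THM:pdo}
Let $E$ and $E_0$ be non-negative elliptic classical pseudo-differential operators of orders $\nu,\nu_0\in\N$. There are a unitary operator $U$ on $L^2(X)$, with $U-I$ smoothing, and a constant $C_0$ such that $E'=UEU^*$ satisfies
\begin{equation}\label{EQ:compare}
C_0^{-k}\|(1+E_0)^{k/\nu_0}\phi\|\le\|(1+E')^{k/\nu}\phi\|\le C_0^k\|(1+E_0)^{k/\nu_0}\phi\|
\end{equation}
for all $k\in\N$ and $\phi\in C^\infty(X)$. In particular, if $X$ and $dx$ are analytic, there is an operator $E'$, unitarily equivalent to $E$ and with $E'-E$ smoothing, such that $\Lambda_{[M]}(E')=\cE_{[M]}(X)$ for all regular sequences simultaneously.
\end{theorem}

The restriction to differential operators in Theorem \ref{THM:elliptic} therefore cannot be removed by any condition on symbols.

Finally we describe the ultradistributions, extending \cite[Theorems 2.7 and 2.8]{DR16}. For a continuous linear functional $u$ on $\cE_{[M]}(X)$, define $\widehat u(l)\in H_l$ by $(\widehat u(l),e)=u(\overline e)$ for $e\in H_l$.

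\begin{theorem}\label{THM:ultra}
Suppose that the equivalent conditions of Theorem \ref{THM:main} hold. Then $u\mapsto(\widehat u(l))_l$ is a bijection from the dual of $\cE_{[M]}(X)$ onto the set of sequences $v_l\in H_l$ such that
$$
\sup_l\,\exp\bigl(-M(L\lambda_l^{1/\nu})\bigr)\|v_l\|<\infty
$$
for every $L>0$ in the Roumieu case, and for some $L>0$ in the Beurling case.
\end{theorem}

\section{Iterates}\label{SEC:iterates}

In this section $\{M_k\}$ is regular. To treat both cases together, let $\cS$ be the set of non-negative sequences $(c_k)_{k\ge0}$ such that $\sup_k c_k/(h^kM_k)<\infty$ for some $h>0$ (Roumieu case) or for all $h>0$ (Beurling case). Put $\cS_\nu=\{(c_{\nu k})_k: c\in\cS\}$. We use only the following properties.
\begin{itemize}
\item[(S1)] If $c,c'\in\cS$ and $0\le b_k\le Ch^k(c_k+c_k')$ for some $C,h>0$, then $b\in\cS$.
\item[(S2)] If $c\in\cS$, then $(c_{k+1})_k\in\cS$.
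\item[(S3)] For every $c\in\cS$ there is $N\in\cS$ of the form $N_0=1$, $N_k=k!\,\sigma_k^k$, $1\le\sigma_1\le\sigma_2\le\cdots$, such that $c_k\le CN_k$.
\end{itemize}
The first is clear and the second follows from (M.1). For the third, take
$$
\sigma_k=\max\Bigl(1,\max_{1\le j\le k}(c_j/j!)^{1/j}\Bigr),\qquad \tau_k=(M_k/k!)^{1/k}.
$$
In the Roumieu case (R) gives $\sigma_k\le C\tau_k$. In the Beurling case $(c_j/j!)^{1/j}\le\varepsilon\tau_j$ for large $j$, so $\sigma_k\le\max(C_\varepsilon,C\varepsilon\tau_k)$ for every $\varepsilon>0$, and hence $\sigma_k/\tau_k\to0$. In both cases $N\in\cS$. This is a variant of Komatsu's reduction of the Beurling case to the Roumieu case, cf.\ \cite{Fur22}.

Any sequence $N$ as in (S3) satisfies
\begin{equation}\label{EQ:N}
\binom pjN_jN_{p-j}\le N_p\quad(0\le j\le p),\qquad (p+1)N_p\le N_{p+1}.
\end{equation}

Write $\cE(\Omega)=\cE_{[M]}(\Omega)$. A smooth $u$ lies in this space if and only if the sequence $\max_{|\gamma|=k}\sup_K|\partial^\gamma u|$ belongs to $\cS$ for every compact $K\subset\Omega$. By (S1)--(S3) and \eqref{EQ:N}, $\cE(\Omega)$ is an algebra that contains the polynomials and is closed under differentiation.

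For a differential operator $P$ of order $\nu$ on $\Omega$, let $\cV(P)$ be the space of smooth $u$ such that $(\|P^ku\|_{L^2(K)})_k\in\cS_\nu$ for every compact $K\subset\Omega$. This space is invariant under $P$, and its definition does not depend on the choice of smooth coordinates. Membership of $\cE(\Omega)$ and of $\cV(P)$ is a local property.

\begin{theorem}\label{THM:iterates}
Let $P=\sum_{|\alpha|\le\nu}a_\alpha\partial^\alpha$ be elliptic of order $\nu\ge1$, with smooth coefficients on $\Omega$. Suppose that each $a_\alpha$ belongs to the algebra generated by $\cE(\Omega)$ and $\cV(P)$. Then all $a_\alpha$ belong to $\cE(\Omega)$, and $\cV(P)=\cE(\Omega)$.
\end{theorem}

We estimate the coefficients and all the iterates in a single induction. The form of the majorant follows Friedman's treatment of nonlinear elliptic equations \cite{Fri58}, and the use of powers of one cut-off function follows Kato \cite{Kat96}.

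\begin{proof}
Fix a ball $G$ with $\overline G\subset\Omega$, a real $\chi\in C_c^\infty(G)$ equal to $1$ near the centre of $G$, and an integer $s>n/2$. Let $\|\cdot\|_s$ be the norm of $H^s(G)$, so that $\|fg\|_s\le C\|f\|_s\|g\|_s$. For $v\in C^\infty(\Omega)$ put
$$
[v]_m=\max_{|\gamma|=m}\|\chi^m\partial^\gamma v\|_s,\qquad [a]_m=\max_\alpha[a_\alpha]_m.
$$
When applying the Leibniz rule we use the identity $\sum_{\delta\le\gamma,\,|\delta|=j}\binom\gamma\delta=\binom{|\gamma|}j$.

\medskip
{\bf Step 1.} We show that, with $C$ independent of $m\ge0$ and $v$,
\begin{multline}\label{EQ:apriori}
[v]_{m+\nu}\le C\Bigl([Pv]_m+\sum_{i=0}^{\nu-1}(m+1)^{\nu-i}[v]_{m+i}\\
+\sum_{j=1}^m\binom mj[a]_j\sum_{i=0}^\nu[v]_{m-j+i}\Bigr).
\end{multline}
Denote the second and third terms in the brackets by $\Sigma_2$ and $\Sigma_3$. Let $|\gamma|=m$ and $w=\chi^{m+\nu}\partial^\gamma v$. For $|\delta|\le\nu$ we have $\partial^\delta(\chi^{m+\nu})=\chi^{m+\nu-|\delta|}\psi_{m,\delta}$, where $\psi_{m,\delta}$ is a polynomial in $m$ of degree at most $|\delta|$ with coefficients in $C^\infty(\overline G)$. So for $|\beta|\le\nu$ the difference $\partial^\beta w-\chi^{m+\nu}\partial^{\beta+\gamma}v$ is the sum over $0\ne\delta\le\beta$ of the terms
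$$
\binom\beta\delta\psi_{m,\delta}\,\chi^{\nu-|\beta|}\cdot\chi^{m+i}\partial^{\gamma+\beta-\delta}v,\qquad i=|\beta|-|\delta|.
$$
Since $1\le|\delta|\le\nu-i$, it follows that
\begin{equation}\label{EQ:comm}
\|\partial^\beta w-\chi^{m+\nu}\partial^{\beta+\gamma}v\|_s\le C\Sigma_2,\qquad
\|Pw-\chi^{m+\nu}P\partial^\gamma v\|_s\le C\Sigma_2.
\end{equation}
Next,
\begin{multline*}
\chi^{m+\nu}P\partial^\gamma v=\chi^\nu\cdot\chi^m\partial^\gamma Pv\\
-\sum_{|\alpha|\le\nu}\sum_{0\ne\delta\le\gamma}\binom\gamma\delta\chi^{\nu-|\alpha|}\cdot\chi^{|\delta|}\partial^\delta a_\alpha\cdot\chi^{m-|\delta|+|\alpha|}\partial^{\gamma-\delta+\alpha}v,
\end{multline*}
and the norm of this function is at most $C([Pv]_m+\Sigma_3)$. As $w\in C_c^\infty(G)$, the elliptic estimate gives $\|\partial^\beta w\|_s\le C(\|Pw\|_s+\|w\|_s)$ for $|\beta|=\nu$. Moreover $\|w\|_s\le C[v]_m\le C\Sigma_2$. Together with \eqref{EQ:comm} this proves \eqref{EQ:apriori}. The constant involves only finitely many derivatives of the coefficients.

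\medskip
{\bf Step 2.} We prove that $\cV(P)\subset\cE(\Omega)$. Let $u_0\in\cV(P)$. Choose finite sets $W\subset\cV(P)$ and $W'\subset\cE(\Omega)$, with $u_0\in W$ and $1\in W'$, such that every $a_\alpha$ is a polynomial in the elements of $W\cup W'$.

If $q\nu\ge s+\nu$ and $G'\Subset\Omega$ is a neighbourhood of $\overline G$, the interior estimate for the elliptic operator $P^q$ gives
$$
\|P^ku\|_{H^{s+\nu}(G)}\le C\bigl(\|P^{k+q}u\|_{L^2(G')}+\|P^ku\|_{L^2(G')}\bigr).
$$
By (S1) and (S2), the left-hand side is a sequence in $\cS_\nu$ for each $u\in W$. Likewise $((m+1)^2[b]_m)_m\in\cS$ for $b\in W'$, because $\|\chi^m\|_s\le C^{m+1}$. Hence there are a sequence $N$ as in (S3) and a constant $C_1$ such that
\begin{align}
[b]_m&\le C_1(m+1)^{-2}N_m && (b\in W',\ m\ge0),\label{EQ:b}\\
[P^ku]_m&\le C_1(m+1)^{-2}N_{\nu k} && (u\in W,\ k\ge0,\ 0\le m\le\nu).\label{EQ:base}
\end{align}
For $R\ge1$ set $\theta_m=R^{(m-1)_+}(m+1)^{-2}$. We claim that, if $R$ is large enough,
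\begin{equation}\label{EQ:claim}
[P^ku]_m\le C_1\theta_mN_{m+\nu k}\qquad\text{for all } u\in W \text{ and } k,m\ge0.
\end{equation}
By \eqref{EQ:base} this holds for $m\le\nu$. Let $m\ge1$, and suppose that it holds for all orders less than $m+\nu$, all $k$ and all $u\in W$. The constants below are independent of $m$, $k$ and $R$.

We first estimate the coefficients. We have
\begin{equation}\label{EQ:conv}
\sum_{i=0}^j\frac1{(i+1)^2(j-i+1)^2}\le\frac{16}{(j+1)^2}
\end{equation}
and $(i-1)_++(j-i-1)_+\le(j-1)_+$. So if $[f]_j\le C'\theta_jN_j$ and $[g]_j\le C''\theta_jN_j$ for $j\le m$, then by \eqref{EQ:N}
$$
[fg]_j\le C\sum_{i=0}^j\binom ji[f]_i[g]_{j-i}\le 16\,CC'C''\theta_jN_j\qquad(j\le m).
$$
Applying this a fixed number of times to \eqref{EQ:b} and to the case $k=0$ of the induction hypothesis, we obtain
\begin{equation}\label{EQ:coef}
[a]_j\le C_2\theta_jN_j\qquad(j\le m).
\end{equation}

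Now apply \eqref{EQ:apriori} to $v=P^ku$, and put $p=m+\nu+\nu k$. Every order on its right-hand side is less than $m+\nu$. Since $m\ge1$,
$$
\theta_{m+i}\le(\nu+1)^2R^{-1}\theta_{m+\nu}\qquad(0\le i\le\nu-1),
$$
and by \eqref{EQ:N}, $(m+1)^{\nu-i}N_{m+i+\nu k}\le N_p$. Therefore
$$
[P^{k+1}u]_m+\Sigma_2\le CC_1R^{-1}\theta_{m+\nu}N_p.
$$
For $1\le j\le m$ and $0\le i\le\nu$ we have
$$
\binom mjN_jN_{m-j+i+\nu k}\le\binom pjN_jN_{p-j}\le N_p,
\qquad
\theta_j\theta_{m-j+i}\le\frac{R^{m+\nu-2}}{(j+1)^2(m-j+1)^2}.
$$
Thus \eqref{EQ:coef} and \eqref{EQ:conv} give $\Sigma_3\le CC_1C_2R^{-1}\theta_{m+\nu}N_p$. Altogether
$$
[P^ku]_{m+\nu}\le C(1+C_2)R^{-1}\cdot C_1\theta_{m+\nu}N_p,
$$
and the induction closes if $R\ge C(1+C_2)$.

By \eqref{EQ:claim} with $k=0$ and the Sobolev embedding, $|\partial^\gamma u_0|\le CR^{|\gamma|}N_{|\gamma|}$ on the set where $\chi=1$. Since $(R^mN_m)_m\in\cS$ and $G$ was arbitrary, $u_0\in\cE(\Omega)$. By hypothesis, the coefficients then lie in $\cE(\Omega)$ as well.

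\medskip
{\bf Step 3.} The reverse inclusion is standard. Let $u\in\cE(\Omega)$ and let $K\subset\Omega$ be compact. Choose $N$ as in (S3) and $C_3$ such that $|\partial^\gamma u|$ and all $|\partial^\gamma a_\alpha|$ are at most $C_3N_{|\gamma|}$ on $K$. Let $C_4=2C_3\,\#\{\alpha:|\alpha|\le\nu\}$. We claim that on $K$
$$
|\partial^\gamma P^ku|\le C_3C_4^k\,2^{|\gamma|+\nu k}N_{|\gamma|+\nu k}.
$$
This is clear for $k=0$. If it holds for $k$, then with $m=|\gamma|$ and $p=m+\nu+\nu k$,
$$
|\partial^\gamma P^{k+1}u|\le\sum_{|\alpha|\le\nu}\sum_{j=0}^m\binom mjC_3N_j\cdot C_3C_4^k\,2^{p-j}N_{p-j}\le C_3C_4^{k+1}2^pN_p
$$
by \eqref{EQ:N}. Taking $\gamma=0$ shows that $u\in\cV(P)$.
\end{proof}

The stability properties that we need are known \cite{RS16}, but they also follow at once from the theorem.

\begin{corollary}\label{COR:stab}
If $a\in\cE(\Omega)$ has no zeros, then $1/a\in\cE(\Omega)$. If $\kappa\colon\Omega\to\Omega'$ is a smooth diffeomorphism with components in $\cE(\Omega)$, then $u\in\cE(\Omega')$ if and only if $u\circ\kappa\in\cE(\Omega)$.
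\end{corollary}

\begin{proof}
The operator $Pv=\Delta(av)$ is elliptic, has coefficients in $\cE(\Omega)$, and annihilates $1/a$. So $1/a\in\cV(P)=\cE(\Omega)$. It follows that the entries of the inverse Jacobian matrix of $\kappa$ lie in $\cE(\Omega)$. Hence the pull-back $Q$ of the Euclidean Laplacian $\Delta$ of $\Omega'$ has coefficients in $\cE(\Omega)$. Now $\cE(\Omega')=\cV(\Delta)$, $\cE(\Omega)=\cV(Q)$, and $u\in\cV(\Delta)$ if and only if $u\circ\kappa\in\cV(Q)$.
\end{proof}

In particular, a smooth chart belongs to a given $[M]$-structure if and only if its components are of class $[M]$ for that structure.

\section{Proofs}\label{SEC:proofs}

By the definition of $M(r)$, a function $\phi\in L^2(X)$ lies in $\Lambda_{[M]}(E)$ if and only if
\begin{equation}\label{EQ:moments}
c_k(\phi):=\sup_l\lambda_l^k\|\widehat\phi(l)\|\quad\text{defines a sequence in }\cS_\nu.
\end{equation}
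Here $\cS_\nu$ is defined as before for any sequence $\{M_k\}$. Property (S1) always holds, and (S2) holds under (M.1).

We shall twice use the following form of the uniform boundedness principle.

\begin{lemma}\label{LEM:Baire}
Let $\mathcal F$ be a Fr\'echet space defined by an increasing family of norms $|\cdot|_L$, and let $p_k$, $k\ge0$, be lower semicontinuous seminorms on $\mathcal F$. Suppose that $\sup_kp_k(\phi)^{1/(k+1)}<\infty$ for each $\phi\in\mathcal F$. Then there are $C,h,L>0$ such that $p_k(\phi)\le Ch^k|\phi|_L$ for all $k$ and $\phi$.
\end{lemma}

\begin{proof}
The sets $\{\phi: p_k(\phi)\le q^{k+1}\text{ for all }k\}$, $q\in\N$, are closed and absolutely convex, and they cover $\mathcal F$. By Baire's theorem one of them is a neighbourhood of zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:weights}]
{\bf Sufficiency.} Fix an integer $q>n/(2\nu)$. By Plancherel's formula and \eqref{EQ:Weyl}, for $k\ge1$ we have
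$$
c_k(\phi)\le\|E^k\phi\|\le\Bigl(\sum_{\lambda_l\ne0}\lambda_l^{-2q}\Bigr)^{1/2}c_{k+q}(\phi)\le Cc_{k+q}(\phi).
$$
If all $c_k(\phi)$ are finite, then $\phi$ is smooth by ellipticity. The assertion follows from \eqref{EQ:moments} and (S2).

\medskip
{\bf Necessity.} In either case the equality of the two spaces implies $\Lambda_{(M)}(E)\subset\Gamma_{\{M\}}(E)$. Apply Lemma \ref{LEM:Baire} to $\mathcal F=\Lambda_{(M)}(E)$ with the norms $|\phi|_L=\sup_le^{M(L\lambda_l^{1/\nu})}\|\widehat\phi(l)\|$. We obtain $C,h,L$ such that
\begin{equation}\label{EQ:ub}
\|E^k\phi\|\le Ch^kM_{\nu k}|\phi|_L\qquad(k\ge0,\ \phi\in\mathcal F).
\end{equation}
For $k\ge1$ let $\rho_k=(M_{\nu k}/M_{\nu(k-1)})^{1/\nu}$. By (M.0), $\rho_k$ increases to infinity and $M_{\nu k}e^{M(\rho_k)}=\rho_k^{\nu k}$. Let
$$
I_k=\{l:\rho_k/2\le L\lambda_l^{1/\nu}\le\rho_k\},
$$
and choose $\phi$ with $\|\widehat\phi(l)\|=1$ for $l\in I_k$ and $\widehat\phi(l)=0$ otherwise. Then \eqref{EQ:ub} gives
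$$
(\#I_k)^{1/2}\Bigl(\frac{\rho_k}{2L}\Bigr)^{\nu k}\le Ch^k\rho_k^{\nu k},
$$
so that $\#I_k\le C^k$. On the other hand, by \eqref{EQ:Weyl}, for large $k$ the eigenvalues with $l\in I_k$ have total multiplicity at least $\rho_k^n/C$, while each of them has multiplicity at most $C\rho_k^{n-1}$. Hence $\#I_k\ge\rho_k/C$, and so $\rho_k\le C^k$. By logarithmic convexity $M_{k+1}/M_k\le\rho_{k+1}$, which gives (M.1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
Write $\Lambda=\Lambda_{[M]}(E)$. By Theorem \ref{THM:weights} and the compactness of $X$, this is the space of smooth functions that belong to $\cV(E)$ in every chart of an atlas. In particular, $E\Lambda\subset\Lambda$.

\medskip
{\bf (ii) $\Rightarrow$ (i).} In each chart of the structure, $\cV(E)=\cE$ by Theorem \ref{THM:iterates}. So (i) holds for the same structure.

\medskip
{\bf (i) $\Rightarrow$ (iii).} The space $\cE_{[M]}(X)$ has the stated properties.

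\medskip
{\bf (iii) $\Rightarrow$ (iv).} The eigenfunctions belong to $\Lambda$, and by (iii) so do their real and imaginary parts. The expansion of a smooth function converges in $C^\infty(X)$, so the differentials of these real and imaginary parts span every cotangent space. By compactness finitely many of them suffice. Together with the constants they span a test space $V\subset\Lambda$, and $f^\nu\in\Lambda$ for $f\in V$ by (iii).

\medskip
{\bf (iv) $\Rightarrow$ (ii).} By polarisation, every product of $\nu$ elements of $V$ lies in $\Lambda$. Since $1\in V$, so does every product of at most $\nu$ elements. In particular, $V\subset\Lambda$.

Cover $X$ by smooth charts $x=(x_1,\ldots,x_n)$ whose components are restrictions of elements of $V$. In such a chart write $E=\sum_{|\alpha|\le\nu}a_\alpha\partial^\alpha$. Applying $E$ to the function $y\mapsto(y-x)^\alpha$ and evaluating at $y=x$, we find
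\begin{equation}\label{EQ:coefformula}
a_\alpha(x)=\frac1{\alpha!}\sum_{\beta\le\alpha}\binom\alpha\beta(-x)^{\alpha-\beta}\,E(x^\beta)(x).
\end{equation}
Each $x^\beta$ with $|\beta|\le\nu$ is the restriction of an element of $\Lambda$. As $E$ is local, the same is true of $E(x^\beta)$, so $E(x^\beta)\in\cV(E)$. By \eqref{EQ:coefformula}, Theorem \ref{THM:iterates} applies. It shows that in this chart the coefficients of $E$ are of class $[M]$, and so are all elements of $\Lambda$. These include the components of the other charts, so the transition maps are of class $[M]$. Our charts therefore generate an $[M]$-structure satisfying (ii).

\medskip
{\bf Uniqueness.} A structure satisfying (ii) also satisfies (i). For any structure satisfying (i), the elements of $V$ are of class $[M]$. Such a structure thus contains the charts just constructed, and so it coincides with the one they generate.

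\medskip
{\bf The last assertion.} For a test space $V$, the map $f\mapsto f^\nu+\Lambda$ is a polynomial map from $V$ into a finite-dimensional subspace of the vector space $C^\infty(X)/\Lambda$. If (iv) fails, this map is not identically zero. One of its real components is then the required polynomial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:metric}]
Take $M_k=(k!)^s$ in the Roumieu case, and let $E$ be the Laplacian, with $dx=d\mathrm{vol}_g$. By Stirling's formula, $M(r)$ is comparable to $r^{1/s}$ for large $r$. The multiplicities grow at most polynomially, so $\phi\in\Lambda_{\{M\}}(E)$ if and only if $|(\phi,e_l)|\le C\exp(-L\mu_l^{1/s})$ for some $C,L>0$.

The span $V$ of $e_0,\ldots,e_J$ is a test space contained in $\Lambda_{\{M\}}(E)$. Since $e_0$ is constant, \eqref{EQ:triple} says that $f^2\in\Lambda_{\{M\}}(E)$ for all $f\in V$. Thus \eqref{EQ:triple} implies condition (iv) of Theorem \ref{THM:main}, and it follows from condition (iii). By Corollary \ref{COR:stab}, the coefficients of the Laplacian in a chart are of class $\{M\}$ if and only if those of $g$ are. Both assertions now follow from Theorem \ref{THM:main}.
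\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:elliptic}]
The implication (iii)$\Rightarrow$(i) is contained in Theorem \ref{THM:main}, and (i)$\Rightarrow$(ii) is trivial. Assume (ii). Fix a chart of the structure and concentric balls $G_0\Subset G$ that are relatively compact in it. Let $P_r$ be the orthogonal projection onto the closed sum of the spaces $H_l$ with $\lambda_l\le r^\nu$.

\medskip
{\bf A Bernstein inequality.} Let $\mathcal F$ be the Fr\'echet space defined by the norms
\begin{equation}\label{EQ:HL}
|\phi|_L=\Bigl(\sum_le^{2M(L\lambda_l^{1/\nu})}\|\widehat\phi(l)\|^2\Bigr)^{1/2},\qquad L>0.
\end{equation}
Then $\mathcal F\subset\Lambda_{[M]}(E)\subset\cE_{[M]}(X)$, and Lemma \ref{LEM:Baire} gives $C,h,L$ with
$$
\|\partial^\gamma\phi\|_{L^2(G)}\le Ch^{|\gamma|}M_{|\gamma|}|\phi|_L\qquad\text{for all }\gamma\text{ and }\phi\in\mathcal F.
$$
Let $\phi=P_r\phi$, so that $\phi\in\mathcal F$ and $|\phi|_L\le e^{M(Lr)}\|\phi\|$. For large $r$ the supremum defining $M(Lr)$ is attained at a positive index, that is, there is $k\ge1$ with $M_ke^{M(Lr)}=(Lr)^k$.

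By \cite[Theorem 1.4.2]{Hor90} there are $\chi_k\in C_c^\infty(G)$, equal to $1$ on $G_0$, with $|\partial^\gamma\chi_k|\le(Ck)^{|\gamma|}$ for $|\gamma|\le k$, where $C$ is independent of $k$. Condition (M.0) gives $M_{k-j}\le M_k^{1-j/k}$, and (R) gives $k\le CM_k^{1/k}$. Hence $k^jM_{k-j}\le C^jM_k$, and by the Leibniz rule
$$
\|\partial_i^k(\chi_k\phi)\|_{L^2(\R^n)}\le C^kM_k|\phi|_L\le(Cr)^k\|\phi\|.
$$
Plancherel's theorem and H\"older's inequality give $\|\partial_iw\|_{L^2}\le\|\partial_i^kw\|_{L^2}^{1/k}\|w\|_{L^2}^{1-1/k}$ on $\R^n$. Taking $w=\chi_k\phi$, we conclude that
\begin{equation}\label{EQ:Bernstein}
\|\nabla P_r\phi\|_{L^2(G_0)}\le Cr\|P_r\phi\|\qquad\text{for all }\phi\in L^2(X)\text{ and all large } r.
\end{equation}

\medskip
{\bf Ellipticity.} Let $p$ be the principal symbol of $E$, and suppose that $p(x_0,\xi_0)=0$ with $x_0\in G_0$ and $|\xi_0|=1$. Take $\psi\in C_c^\infty(G_0)$ with $\|\psi\|=1$, and let $\delta$ be the maximum of $|p(\cdot,\xi_0)|$ on its support. Put $u_t=\psi e^{itx\cdot\xi_0}$ and $r=\varepsilon t$. As $t\to\infty$,
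$$
\|(I-P_r)u_t\|\le r^{-\nu}\|Eu_t\|\le\delta\varepsilon^{-\nu}+o(1).
$$
Integrating by parts once in the direction $\xi_0$ and using \eqref{EQ:Bernstein}, we also get
$$
\|P_ru_t\|^2=(P_ru_t,u_t)\le C\varepsilon+o(1),
$$
where $C$ does not depend on $\psi$ or $\varepsilon$. Thus $1\le C\varepsilon+\delta^2\varepsilon^{-2\nu}$. This is false if we first choose $\varepsilon$ small and then shrink the support of $\psi$ to $x_0$. So $E$ is elliptic.

\medskip
{\bf The coefficients.} Here we argue as in the analytic case in \cite{GS26}. Since $E$ is elliptic, the eigenfunctions span a dense subspace of $C^\infty(X)$. So for any point $x_0$ there are eigenfunctions $e_1,\ldots,e_d$ whose jets of order $\nu$ at $x_0$ form a basis of the space of such jets. They are of class $[M]$ by (ii), and so are their multiples $Ee_i$. The linear system $\sum_\alpha a_\alpha\partial^\alpha e_i=Ee_i$, $1\le i\le d$, has an invertible matrix near $x_0$. By Cramer's rule and Corollary \ref{COR:stab}, the $a_\alpha$ are of class $[M]$.
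\end{proof}

\begin{remark}
The proof of Theorem \ref{THM:main}, including the half of Theorem \ref{THM:weights} that it needs, uses only (S1)--(S3) and the description \eqref{EQ:moments}. For a weight matrix that is weakly regular in the sense of \cite{Fur22}, the corresponding set $\cS$ has these three properties, with the same verification. Theorem \ref{THM:main} therefore holds for such matrices, with $\Lambda$ defined by \eqref{EQ:moments}. As explained in \cite{Fur22}, this includes the Braun--Meise--Taylor classes of concave weight functions $\omega(t)=o(t)$.
\end{remark}

\section{Pseudo-differential operators}\label{SEC:pdo}

We now prove Theorem \ref{THM:pdo}. The idea is to move the spectral subspaces of $E$ slightly, so that they interlace exactly with those of $E_0$.

Let $\Psi^m$ be the Fr\'echet space of classical operators of order $m$. By \cite{See67}, the operators $A=(1+E)^{1/\nu}$ and $D=(1+E_0)^{1/\nu_0}$ are elliptic elements of $\Psi^1$. Denote their principal symbols, which are positive, by $a$ and $d$, and their spectral projections for the interval $[0,r]$ by $P_r$ and $Q_r$. The following estimate expresses the familiar microlocalisation of spectral projections; we give a direct proof.

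\begin{lemma}\label{LEM:sep}
If $K\ge2\max(d/a)$, then $\|(I-Q_{Kr})P_r\|=O(r^{-N})$ as $r\to\infty$, for every $N\in\N$.
\end{lemma}

\begin{proof}
Put $T_r(B)=\|(I-Q_{Kr})BP_r\|$ and $\Phi(B)=K^{-1}DBA^{-1}$. We have $\|KD^{-1}(I-Q_{Kr})\|\le1/r$, $\|AP_r\|\le r$, and
$$
(I-Q_{Kr})BP_r=KD^{-1}(I-Q_{Kr})\cdot(I-Q_{Kr})\Phi(B)P_r\cdot AP_r.
$$
Hence $T_r(B)\le T_r(\Phi(B))$.

Fix $N$. We show by induction on $m=-N,\ldots,0$ that there is a continuous seminorm $p_m$ on $\Psi^m$ such that
$$
T_r(B)\le r^{-N}p_m(B)\qquad(B\in\Psi^m,\ r\ge1).
$$
For $m=-N$ this holds because $T_r(B)\le(Kr)^{-N}\|D^NB\|$.

Suppose that it holds for $m-1$, where $m\le0$. Let $\Op\colon C^\infty(S^*X)\to\Psi^m$ be a continuous linear right inverse of the principal symbol map, and let $w=d/(Ka)$, so that $0<w\le1/2$. Then $\Phi(\Op b)=\Op(wb)+R(b)$ with a continuous linear map $R\colon C^\infty(S^*X)\to\Psi^{m-1}$. Thus
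$$
T_r(\Op b)\le T_r(\Op(wb))+r^{-N}p_{m-1}(R(b)).
$$
For each $q$ we have $\|w^jb\|_{C^q}\le C_q(1+j)^q2^{-j}\|b\|_{C^q}$. In particular $\|\Op(w^jb)\|\to0$ as $j\to\infty$, and iteration gives
$$
T_r(\Op b)\le r^{-N}\sum_{j=0}^\infty p_{m-1}(R(w^jb)).
$$
The sum is a continuous seminorm of $b$. Any $B\in\Psi^m$ can be written as $\Op b+B'$, where $b$ and $B'\in\Psi^{m-1}$ depend linearly and continuously on $B$. This completes the induction, and the lemma is the case $B=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:pdo}]
Choose $K\ge2$ so that Lemma \ref{LEM:sep} holds both as stated and with $A$ and $D$ interchanged. Put $F_j=P_{K^j}$ for even $j$ and $F_j=Q_{K^j}$ for odd $j$. For sequences of operators, write $S_j\approx S_j'$ if $\|S_j-S_j'\|=O(K^{-jN})$ for all $N$. By the lemma and its adjoint,
\begin{equation}\label{EQ:nested}
F_{j+1}F_j\approx F_j\approx F_jF_{j+1}.
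\end{equation}

\medskip
{\bf Interlacing projections.} From now on $j$ is even. The operator $W_j=F_{j+1}-F_{j-1}$ is a spectral projection of $D$, and \eqref{EQ:nested} gives $W_jF_jW_j\approx F_j-F_{j-1}$. So the self-adjoint operator $S_j=F_{j-1}+W_jF_jW_j$ satisfies $S_j\approx F_j$, and its spectrum lies within $\|S_j-F_j\|$ of $\{0,1\}$. Let $F_j'$ be its spectral projection for $(1/2,\infty)$. Since $S_j$ is the identity on the range of $F_{j-1}$ and vanishes on the kernel of $F_{j+1}$, we have
\begin{equation}\label{EQ:interlace}
F_j'\approx F_j,\qquad F_{j-1}\le F_j'\le F_{j+1}.
\end{equation}

\medskip
{\bf The unitary operator.} Fix an even $j_0\ge2$ such that $\|F_j'-F_j\|\le1/4$ for $j\ge j_0$. Put $\Pi_{j_0}=F_{j_0}$ and $\Pi_j=F_j-F_{j-2}$ for $j>j_0$, and define $\Pi_j'$ in the same way from the $F_j'$. Each of the two families consists of mutually orthogonal projections of finite rank with sum $I$. Moreover $\Pi_j'\approx\Pi_j$ and $\|\Pi_j'-\Pi_j\|\le1/2$. In particular the ranks agree, and $\Pi_j\Pi_j'\Pi_j\ge1/2$ on the range of $\Pi_j$. Taking the inverse square root on that range, set
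$$
U_j=\Pi_j'(\Pi_j\Pi_j'\Pi_j)^{-1/2}\Pi_j.
$$
This operator maps the range of $\Pi_j$ isometrically onto that of $\Pi_j'$, and $U_j\approx\Pi_j$. Hence $U=\sum_jU_j$ is unitary, and $UF_jU^*=F_j'$ for $j\ge j_0$.

To see that $U-I=\sum_jV_j$ is smoothing, where $V_j=U_j-\Pi_j$, let $s>0$. The ranges of $\Pi_j$ and $U_j$ lie in those of $P_{K^j}$ and $Q_{K^{j+1}}$ respectively, so $\|V_j\|_{L^2\to H^{2s}}\le C_sK^{2sj}$. Interpolating with $V_j\approx0$, we get $\|V_j\|_{L^2\to H^s}=O(K^{-jN})$ for all $N$. Also $V_j=V_j\Pi_j$ and $\|\Pi_j\|_{H^{-s}\to L^2}\le C_sK^{sj}$. The series therefore converges in the norm of operators from $H^{-s}$ to $H^s$, for every $s$.

\medskip
{\bf The estimate.} The operator $A'=UAU^*=(1+E')^{1/\nu}$ has spectral projections $P_r'=UP_rU^*$, and $P'_{K^j}=F_j'$ for even $j\ge j_0$. Both $P_r'$ and $Q_r$ vanish for $r<1$. So by \eqref{EQ:interlace}, with $C_0=K^{j_0+4}$,
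$$
P_r'\le Q_{C_0r},\qquad Q_r\le P'_{C_0r}\qquad\text{for all } r>0.
$$
Now \eqref{EQ:compare} follows from the identity
$$
\|D^k\phi\|^2=\int_0^\infty2kr^{2k-1}\|(I-Q_r)\phi\|^2\,dr
$$
and its counterpart for $A'$.

\medskip
{\bf The analytic case.} Take an analytic Riemannian metric on $X$, which exists by Grauert's embedding theorem \cite{Gra58}. Let $E_0$ be the operator given by the quadratic form $\int_X|\nabla\phi|^2dx$; it has analytic coefficients. For regular $\{M_k\}$, the inequalities
$$
\|E'^k\phi\|\le\|A'^{\nu k}\phi\|\le2^k(\|\phi\|+\|E'^k\phi\|),
$$
the monotonicity of $\|A'^k\phi\|$ in $k$, and (S2) show that $\phi\in\Gamma_{[M]}(E')$ if and only if $(\|A'^k\phi\|)_k\in\cS$. The same holds for $E_0$ and $D$. By \eqref{EQ:compare} and Theorems \ref{THM:weights} and \ref{THM:main},
$$
\Lambda_{[M]}(E')=\Gamma_{[M]}(E')=\Gamma_{[M]}(E_0)=\cE_{[M]}(X),
$$
and $U$ does not depend on the sequence.
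\end{proof}

\section{Ultradistributions}\label{SEC:ultra}

The space $\cE_{[M]}(X)$ carries its usual topology. It is the inductive limit (Roumieu case) or projective limit (Beurling case), with respect to $h$, of the Banach spaces with norms $\sup|\partial^\gamma\phi|/(h^{|\gamma|}M_{|\gamma|})$. The supremum is taken over all $\gamma$ and over finitely many compact coordinate balls whose interiors cover $X$.

\begin{proof}[Proof of Theorem \ref{THM:ultra}]
Fix an integer $q>n/(2\nu)$. Iterating (M.1), we find $H_q\ge1$ such that $M_{\nu(k+q)}\le CH_q^{\nu(k+q)}M_{\nu k}$. By the definition of $M(r)$ this implies
\begin{equation}\label{EQ:shift}
(1+\lambda)^qe^{M(L\lambda^{1/\nu})}\le C_Le^{M(H_qL\lambda^{1/\nu})}\qquad(\lambda\ge0,\ L>0).
\end{equation}
Let $\mathcal H_L$ be the Hilbert space with the norm \eqref{EQ:HL}. By Theorem \ref{THM:main}, \eqref{EQ:shift} and \eqref{EQ:Weyl}, the space $\cE_{[M]}(X)$ is the union of the $\mathcal H_L$ in the Roumieu case and their intersection in the Beurling case. This gives it a second inductive or projective limit topology. Both topologies are finer than that of $L^2(X)$, so they coincide by the closed graph theorem for (LB)-spaces and for Fr\'echet spaces, respectively.

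Conjugation is continuous on $\cE_{[M]}(X)$, so the continuous linear functionals $u$ correspond to the continuous antilinear functionals $\phi\mapsto u(\overline\phi)$. Such a functional is continuous if and only if it is bounded in the norm $|\cdot|_L$ for every $L$ (Roumieu case) or for some $L$ (Beurling case). Finite sums of eigenfunctions are dense in each $\mathcal H_L$, and the bounded antilinear functionals on $\mathcal H_L$ are the maps
$$
\phi\mapsto\sum_l(v_l,\widehat\phi(l)),\qquad v_l\in H_l,\quad\sum_le^{-2M(L\lambda_l^{1/\nu})}\|v_l\|^2<\infty.
$$
The last condition implies that $e^{-M(L\lambda_l^{1/\nu})}\|v_l\|$ is bounded. Conversely, by \eqref{EQ:shift} and \eqref{EQ:Weyl}, this boundedness implies the same condition with $H_qL$ in place of $L$. This proves the theorem.
\end{proof}

\end{document}
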